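\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\wg}{\widehat{\fg}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tch}{\widetilde{\mathrm{ch}}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\tTh}{\widetilde{\Theta}}
\newcommand{\tg}{\widetilde{\gamma}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\thalf}{\tfrac12}
\newcommand{\osp}{\mathrm{osp}}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
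\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf A short proof of modular invariance of modified supercharacters of affine superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section*{Abstract}
By a theorem of Kac and Wakimoto, the modified normalized supercharacters of tame integrable modules over an affine Lie superalgebra $\wg$ transform under $SL_2(\ZZ)$ by the same matrices as the supercharacters of a defect $0$ subalgebra $\wg^!$. We prove this by one Poisson summation and one explicit $SL_2(\ZZ)$-equivariant linear map, treating the signed and unsigned cases together. We also show that the two formulas given by Kac and Wakimoto for the modified supercharacter are not always equivalent. The theorem holds for the one used in their proof, and fails for the other when $\fg=s\ell(3|1)$.

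\section{Introduction}

Let $\fg$ be a basic simple finite-dimensional Lie superalgebra with non-degenerate Killing form, and let $\wg$ be its affinization. Let $\fh$ be a Cartan subalgebra of $\fg_{\bar0}$, identified with $\fh^*$ by an invariant form $(.|.)$. Normalized supercharacters of $\wg$-modules are functions on the domain
\[ X=\{(\tau,z,t)\in\CC\times\fh\times\CC \mid \im\tau>0\}. \]
A matrix $A\in SL_2(\ZZ)$ with bottom row $(c,d)$ acts on such functions by
\begin{equation}\label{action}
f|_A(\tau,z,t)=f\Big(A\tau,\ \frac{z}{j_A},\ t-\frac{c|z|^2}{2j_A}\Big),\qquad j_A=c\tau+d,\quad |z|^2=(z|z).
\end{equation}

When $\fg$ is a Lie algebra, the normalized characters of the integrable modules of level $k$ span an invariant space \cite{KP}. When $\fg$ has isotropic roots, the theta functions in the character formula give way to mock theta functions \cite{GK}, and invariance is lost. Kac and Wakimoto \cite{KW1}, \cite{KW2}, \cite{KW3} restore it by adding the real analytic corrections of Zwegers \cite{Z}. To a maximal set $T$ of orthogonal isotropic simple roots they attach a subalgebra $\fg^!$ of defect $0$. Their main result, Theorem 5.3 of \cite{KW3}, says that the modified supercharacters $\tch_\La$ of the integrable level $k$ modules with $(\La|T)=0$ span an invariant space, with the transformation matrices of $\wg^!$. (We quote the arXiv version of \cite{KW3}, counting its introduction as Section 0.)

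The proof in \cite{KW3} first obtains the $S$-transformation of the rank 1 modified functions from residues, difference equations and a uniqueness argument. This takes more than twenty lemmas, modelled on those of \cite{KW2}. It then computes the transformation matrices of the modified mock theta functions, signed and unsigned, and resums over a Weyl group.

The proof given here consists of two observations.
\begin{enumerate}
\item Poisson summation, applied to one Schwartz function, turns the rank 1 modified function into a sum over $\ZZ\tau+\ZZ$ whose modularity can be read off (Theorem \ref{rank1}).
\item There is a linear map $J$, independent of $\La$ and commuting with $SL_2(\ZZ)$, such that
\[ \tch_\La=J(\ch^!_{\La^!}), \]
where $\La^!$ is the restriction of $\La$ and $\ch^!$ is the normalized supercharacter for $\wg^!$ (Proposition \ref{intertwiner}).
\end{enumerate}
The theorem follows, and no transformation matrix for $\wg$ has to be computed. The outside results used are the lists of roots of $\fg$, the transformation laws of Jacobi's theta functions, and the character formula and its modularity in defect $0$. No lemma of \cite{KW3} and no transformation property of a mock theta function is assumed.

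For integral degree, the lattice sum in Theorem \ref{rank1} is due to Eguchi and Sugawara \cite[(3.15)]{ES}. Their direct proof, in Appendix C of that paper, passes through contour integrals before using Poisson's formula. We reach it instead from Zwegers' expansion with the error function, integrating by parts as in \cite[Chapter 2]{Z}, and this covers the signed case at no cost. The modification procedure and the orthogonal decomposition of $\fh$ in Section 3 are those of \cite[Section 3]{KW3}, and are rederived here. Other approaches to these functions and their higher rank analogues can be found in \cite{KW4}, \cite{Z2}, \cite{CM}.

One point in the statement needs care. In \cite{KW3} the modified supercharacter is introduced by formulas (5.1), (5.2), while the proof starts from formula (5.5) and its signed version, which are taken to define the same function. They do so for $\osp(2n|2m)$ and $\osp(2n+1|2m)$, but not in general. We prove the theorem for (5.5), for all the superalgebras in its statement and all choices involved. Hence it also holds for (5.1), (5.2) whenever the definitions agree. In subsection 6.1 we show that with (5.1) the statement is false for $s\ell(3|1)$.

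Throughout, $\ee(x)=e^{2\pi ix}$, $q=\ee(\tau)$ and $y=\im\tau$. Identities between functions are understood away from their poles.

\section{Mock theta functions of rank 1}

Let $N\in\frac12\ZZ_{>0}$, $\sigma=(-1)^{2N}$, and $s,j\in N+\ZZ$. Put $E(x)=2\int_0^xe^{-\pi\xi^2}d\xi$ and
\begin{align*}
\Phi^{[N;s]}(\tau,u,v)&=\sum_{a\in\ZZ}\sigma^a\,\frac{\ee(Na(u+v)+su)\,q^{Na^2+sa}}{1-\ee(u)q^a},\\
\Theta_{j,N}(\tau,x)&=\sum_{\nu\in j+2N\ZZ}\sigma^{\frac{\nu-j}{2N}}\,\ee(\nu x/2)\,q^{\frac{\nu^2}{4N}},\\
R_{j,N}(\tau,x)&=\sum_{\nu\in j+2N\ZZ}\sigma^{\frac{\nu-j}{2N}}
\Big\{\sign(\nu-j+\thalf)-E\Big(\big(\nu-\tfrac{2N}{y}\im x\big)\sqrt{\tfrac yN}\Big)\Big\}\,\ee(\nu x)\,q^{-\frac{\nu^2}{4N}}.
\end{align*}
The last series converges absolutely, since $|\sign x-E(x)|\le e^{-\pi x^2}$. The \emph{modified} mock theta function is
\begin{equation}\label{defphi}
\tPhi^{[N;s]}(\tau,u,v)=\Phi^{[N;s]}(\tau,u,v)-\frac12\sum_{\substack{j\in s+\ZZ\\ s\le j<s+2N}}R_{j,N}\Big(\tau,\frac{u-v}2\Big)\,\Theta_{j,N}(\tau,u+v).
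\end{equation}
In the notation of \cite{KW3} this is $\tPhi^{[N;s]}$ if $N\in\ZZ$, and $\tPhi^{-[N;s]}$ otherwise. For later use we record Jacobi's formulas
\begin{equation}\label{jacobi}
\begin{split}
\Theta_{j,N}\Big(-\frac1\tau,\frac x\tau\Big)&=\Big(\frac{-i\tau}{2N}\Big)^{\frac12}\ee\Big(\frac{Nx^2}{4\tau}\Big)\sum_{l\in(N+\ZZ)/2N\ZZ}\ee\Big(-\frac{jl}{2N}\Big)\Theta_{l,N}(\tau,x),\\
\Theta_{j,N}(\tau+1,x)&=\ee(j^2/4N)\,\Theta_{j,N}(\tau,x).
\end{split}
\end{equation}

\begin{theorem}\label{rank1}
Let $\Gamma=\ZZ\tau+\ZZ$. For $\omega\in\Gamma$ put $\chi(\omega)=1$ if $\omega\in2\Gamma$, and $\chi(\omega)=\sigma$ otherwise. Then for $u\notin\Gamma$,
\begin{equation}\label{lattice}
\tPhi^{[N;s]}(\tau,u,v)=\frac{i}{2\pi}\,e^{-\frac{\pi N}{y}uv}\sum_{\omega\in\Gamma}\frac{\chi(\omega)}{u+\omega}\,
e^{-\frac{\pi N}{y}\left(\bar\omega(\omega+u+v)+(\bar u-\bar v)(u+\omega)\right)}.
\end{equation}
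\end{theorem}

The series converges absolutely and locally uniformly, thanks to the factor $e^{-\pi N|\omega|^2/y}$. The theorem is proved in Section 2.

\begin{corollary}\label{cor}
The function $\tPhi^{[N]}:=\tPhi^{[N;s]}$ does not depend on $s\in N+\ZZ$. Moreover:
\begin{enumerate}
\item[(a)] $\tPhi^{[N]}(A\tau,u/j_A,v/j_A)=j_A\,\ee(Ncuv/j_A)\,\tPhi^{[N]}(\tau,u,v)$ for all $A\in SL_2(\ZZ)$;
\item[(b)] $\tPhi^{[N]}(\tau,u,v+b\tau)=\ee(-Nbu)\,\tPhi^{[N]}(\tau,u,v)$ if $Nb\in\ZZ$.
\end{enumerate}
\end{corollary}

\begin{proof}
The right-hand side of \eqref{lattice} does not contain $s$.

In (a), the substitution divides $u$, $v$ and $\Gamma$ by $j_A$, divides $y$ by $|j_A|^2$, and preserves $\chi$. So the exponentials inside the sum are unchanged, and the sum is multiplied by $j_A$. In the prefactor, $uv/y$ is multiplied by $\bar\jmath_A/j_A=1-2icy/j_A$, which produces $\ee(Ncuv/j_A)$.

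In (b), the total exponent of the term $\omega=a\tau+l$ changes by
\[ -\tfrac{\pi Nb}{y}\big(u\tau+\bar\omega\tau-\bar\tau(u+\omega)\big)=-2\pi iNb(u+l). \qedhere \]
\end{proof}

\section{Proof of Theorem \ref{rank1}}

By continuity we may assume that $\im u\notin y\ZZ$. For $a\in\ZZ$ put
\[ w_a=u+a\tau,\qquad C_a=\sigma^a\,\ee(Na(u+v))\,q^{Na^2},\qquad \nu_0=\tfrac Ny\im(u-v). \]
Summing a geometric series, we get
\[ \Phi^{[N;s]}=\sum_aC_a\frac{\ee(sw_a)}{1-\ee(w_a)}
=\frac12\sum_aC_a\sum_{\nu\in s+\ZZ}\big\{\sign(\nu-s+\thalf)+\sign\im w_a\big\}\,\ee(\nu w_a). \]
In \eqref{defphi}, let $\nu$ be the summation index of $R_{j,N}$ and write that of $\Theta_{j,N}$ as $\nu+2Na$. As $j$ varies, $\nu$ runs once over $s+\ZZ$, and $\nu\ge j$ if and only if $\nu\ge s$. Thus the correction term equals
\[ -\frac12\sum_aC_a\sum_{\nu\in s+\ZZ}\big\{\sign(\nu-s+\thalf)-E\big((\nu-\nu_0)\sqrt{y/N}\big)\big\}\,\ee(\nu w_a). \]
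When the two are added, the terms $\sign(\nu-s+\frac12)$ cancel:
\begin{equation}\label{double}
\tPhi^{[N;s]}=\sum_aC_a\sum_{\nu\in s+\ZZ}f_a(\nu),\qquad
f_a(\nu)=\thalf\big\{\sign\im w_a+E\big((\nu-\nu_0)\sqrt{y/N}\big)\big\}\,\ee(\nu w_a).
\end{equation}

The function $f_a$ is a Schwartz function on $\RR$. Indeed, $\ee(\nu w_a)$ decays exponentially at one end of $\RR$, and the expression in braces decays like a Gaussian at the other. Let $l\in\ZZ$ and $\omega=a\tau+l$. Integration by parts leaves a Gaussian integral:
\begin{align*}
\int_\RR f_a(\nu)\,\ee(l\nu)\,d\nu
&=\frac{i}{2\pi(u+\omega)}\int_\RR\sqrt{\tfrac yN}\,e^{-\frac{\pi y}{N}(\nu-\nu_0)^2}\,\ee(\nu(u+\omega))\,d\nu\\
&=\frac{i}{2\pi(u+\omega)}\,\ee(\nu_0(u+\omega))\,e^{-\frac{\pi N}{y}(u+\omega)^2}.
\end{align*}
By Poisson's formula, the inner sum in \eqref{double} is the sum over $l$ of these integrals, multiplied by $\ee(-ls)=\sigma^l$.

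It remains to collect the exponentials. We have
\[ C_a=\sigma^{a+al}\,\ee(Na(\omega+u+v)),\qquad 2\pi ia=\tfrac\pi y(\omega-\bar\omega),\qquad 2\pi i\nu_0=\tfrac{\pi N}{y}(u-v-\bar u+\bar v). \]
So the term $\omega$ is $\frac{i}{2\pi}\sigma^{a+l+al}(u+\omega)^{-1}e^{\pi NQ/y}$, where
\begin{align*}
Q&=(\omega-\bar\omega)(\omega+u+v)+(u-v-\bar u+\bar v)(u+\omega)-(u+\omega)^2\\
&=-uv-\bar\omega(\omega+u+v)-(\bar u-\bar v)(u+\omega).
\end{align*}
Finally, $a+l+al$ is even exactly when $a$ and $l$ are both even, so $\sigma^{a+l+al}=\chi(\omega)$. \qed

\begin{remark}
For arbitrary $\sigma=\pm1$ and $s\in\frac12\ZZ$, the same proof gives \eqref{lattice} with $\chi(a\tau+l)=\sigma^a(-1)^{2sl+2Nal}$. The map $\tau\mapsto-1/\tau$ interchanges $a$ and $l$ up to sign. This yields all four formulas of \cite[Theorem 1.3(a)]{KW3}.
\end{remark}

\section{Modification in higher rank}

Let $\fh$ be a complex vector space of dimension $m+n$, where $m\ge n$, with a non-degenerate symmetric form. Let $L\subset\fh$ be a positive definite lattice with basis $\gamma_1,\dots,\gamma_m$, and let $T=\{\beta_1,\dots,\beta_n\}\subset\fh$ satisfy
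\begin{equation}\label{dual}
(T|T)=0,\qquad(\gamma_i|\beta_p)=-\delta_{ip}.
\end{equation}
Put $L^!=L\cap T^\perp=\ZZ\{\gamma_{n+1},\dots,\gamma_m\}$ and $\fh^!=\CC L^!$. Then $T^\perp=\fh^!\oplus\CC T$. We write $\la^!$ for the orthogonal projection of $\la$ to $\fh^!$, so that $\la-\la^!\in\CC T$ for $\la\in T^\perp$. The domain $X^!$ and the action \eqref{action} on it are defined with $\fh^!$ in place of $\fh$.

Let $\kappa>0$ and $\la\in T^\perp$ be such that
\begin{equation}\label{arith}
\kappa(L|L)\subset\ZZ,\qquad(\la|\gamma)\in\tfrac\kappa2|\gamma|^2+\ZZ\quad\text{for all }\gamma\in L.
\end{equation}
Then $\ve(\gamma)=(-1)^{\kappa|\gamma|^2}$ is a character of $L$. A function has \emph{degree} $\kappa$ if it depends on $t$ only through a factor $\ee(\kappa t)$. Put $\cE_\la=\ee(\kappa t+(\la|z))\,q^{|\la|^2/2\kappa}$. The mock theta function on $X$ and the theta function on $X^!$ are
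\[ \Theta_{\la,T}=\sum_{\gamma\in L}\frac{\ve(\gamma)\,\cE_{\la+\kappa\gamma}}{\prod_{\beta\in T}\big(1-q^{-(\gamma|\beta)}\ee(-(\beta|z))\big)},\qquad
\Theta^!_{\la^!}=\sum_{\gamma\in L^!}\ve(\gamma)\,\cE_{\la^!+\kappa\gamma}. \]

To describe the modification of $\Theta_{\la,T}$, put, for $1\le p\le n$,
\[ \tg_p=\gamma_p+\sum_{i<p}(\gamma_p|\gamma_i)\beta_i,\quad N_p=\tfrac\kappa2|\gamma_p|^2,\quad u_p=-(\beta_p|z),\quad v_p=\Big(\beta_p+\frac{2\tg_p}{|\gamma_p|^2}\,\Big|\,z\Big). \]
Write $\gamma=a\gamma_1+\gamma'$ with $\gamma'\in\ZZ\{\gamma_2,\dots,\gamma_m\}$, and let $\mu=\la+\kappa\gamma'$. Apart from factors independent of $a$, the sum over $a$ in $\Theta_{\la,T}$ is
\[ \sum_a\frac{\ve(\gamma_1)^a\,\cE_{\mu+\kappa a\gamma_1}}{1-\ee(u_1)q^a}
=\cE_{\mu+(\la|\gamma_1)\beta_1}\,\Phi^{[N_1;(\la|\gamma_1)]}(\tau,u_1,v_1+b\tau),\qquad N_1b=\kappa(\gamma'|\gamma_1)\in\ZZ. \]
The first step of the modification replaces this $\Phi$ by $\tPhi$. By Corollary \ref{cor}(b), the expression then becomes $\cE_{\mu+(\mu|\gamma_1)\beta_1}\tPhi^{[N_1]}(\tau,u_1,v_1)$.

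So $\tPhi^{[N_1]}(\tau,u_1,v_1)$ factors out. What remains is the mock theta function for $T\setminus\{\beta_1\}$, with $\la,\gamma_2,\dots,\gamma_m$ replaced by their images under $x\mapsto x+(x|\gamma_1)\beta_1$. This map preserves the form on $\beta_1^\perp$ and fixes $\beta_2,\dots,\beta_n$. Hence \eqref{dual} and \eqref{arith} persist, and the step can be repeated. At step $p$ the vector $\gamma_p$ has become $\tg_p$. After $n$ steps we obtain the \emph{modified mock theta function} of \cite[(3.7), (3.11)]{KW3}:
\begin{equation}\label{modtheta}
\tTh_{\la,T}=\prod_{p=1}^n\tPhi^{[N_p]}(\tau,u_p,v_p)\sum_{\gamma\in L^!}\ve(\gamma)\,\cE_{\iota(\la+\kappa\gamma)},\qquad
\iota(x)=x+\sum_{p=1}^n(x|\gamma_p)\beta_p.
\end{equation}

The map $\iota$ preserves the form on $T^\perp$ and kills $T$. For $z\in\fh$ define $z^\circ\in\fh^!$ by $(z^\circ|x)=(z|\iota x)$ for all $x\in\fh^!$. For a function $f$ on $X^!$ put
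\[ (If)(\tau,z,t)=f(\tau,z^\circ,t)\prod_{p=1}^n\tPhi^{[N_p]}(\tau,u_p,v_p). \]
Then \eqref{modtheta} reads
\begin{equation}\label{Itheta}
\tTh_{\la,T}=I\big(\Theta^!_{\la^!}\big).
\end{equation}

\begin{proposition}\label{Iequiv}
If $f$ has degree $\kappa$, then $(If)|_A=j_A^{\,n}\,I(f|_A)$ for all $A\in SL_2(\ZZ)$.
\end{proposition}

\begin{proof}
By \eqref{dual}, the space $\iota(\fh^!)$ and the planes $V_p=\CC\beta_p+\CC\tg_p$ are non-degenerate and pairwise orthogonal. Their dimensions add up to $m+n$, so their sum is $\fh$. The component of $z$ in $\iota(\fh^!)$ is $\iota(z^\circ)$. If its component in $V_p$ is $a\beta_p+b\tg_p$, then $u_p=b$ and $v_p=b-2a/|\gamma_p|^2$, so this component has square length $b^2|\gamma_p|^2-2ab=|\gamma_p|^2u_pv_p$. Therefore
\[ \tfrac\kappa2|z|^2=\tfrac\kappa2|z^\circ|^2+\sum_pN_pu_pv_p. \]
Thus the shift of $t$ in \eqref{action} contributes the shift required for $f|_A$, times $\prod_p\ee(-N_pcu_pv_p/j_A)$. This product cancels the exponential factors in Corollary \ref{cor}(a).
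\end{proof}

\section{Normalized supercharacters for $\wg$ and $\wg^!$}

Let $\fg$ be one of the superalgebras in Table 1, which are those of \cite[Theorem 5.3]{KW3}. Here $m\ge n\ge1$ and $r=m-n$, with $r\ge1$ in the fourth row. In the last two rows $(m,n)=(3,1)$ and $(2,1)$.

\begin{center}
\textbf{Table 1}

\medskip
\begin{tabular}{l|l|l|l|l}
\hline
$\fg$ & $\fg^\#$ & $\fg^!$ & $h^\vee$ & $\sdim$\\
\hline
$s\ell(m+1|n)$ & $s\ell(m+1)$ & $s\ell(r+1)$ & $r+1$ & $r(r+2)$\\
$\osp(2n|2m)$ & $sp(2m)$ & $sp(2r)$ & $r+1$ & $r(2r+1)$\\
$\osp(2n+1|2m)$ & $sp(2m)$ & $\osp(1|2r)$ & $r+\frac12$ & $r(2r-1)$\\
$\osp(2m+1|2n)$ & $so(2m+1)$ & $so(2r+1)$ & $2r-1$ & $r(2r+1)$\\
$F(4)$ & $so(7)$ & $s\ell(3)$ & $3$ & $8$\\
$G(3)$ & $G_2$ & $s\ell(2)$ & $2$ & $3$\\
\hline
\end{tabular}
\end{center}

The form is normalized so that the long roots of the simple ideal $\fg^\#\subset\fg_{\bar0}$ have square length $2$. Let $W^\#$ be the Weyl group of $\fg^\#$ and $L$ its coroot lattice, an even lattice of rank $m$. We have $\dim\fh=m+n$, and $\fg$ has defect $n$. Choose positive roots $\Delta_+=\Delta_{\bar0+}\cup\Delta_{\bar1+}$ in the root system $\Delta$, with Weyl vector $\rho$. The Killing form is $2h^\vee(.|.)$, that is,
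\begin{equation}\label{killing}
\sum_{\al\in\Delta_{\bar0+}}(\al|z)^2-\sum_{\al\in\Delta_{\bar1+}}(\al|z)^2=h^\vee|z|^2.
\end{equation}

We assume that a set $T$ of $n$ simple roots and a basis of $L$ are given which satisfy \eqref{dual}. In particular $(\rho|T)=0$. Let $\fg^!$ be spanned by $\fh^!$ and the root spaces of the roots lying in $\fh^!$. It inherits its positive roots and its form from $\fg$. Its Weyl vector is denoted by $\rho^!$. Its Weyl group $W^!\subset W^\#$ fixes $T$ pointwise.

\begin{lemma}\label{table}
The superalgebra $\fg^!$ is as in Table 1, and its coroot lattice is $L^!$. It has the same superdimension as $\fg$, and satisfies \eqref{killing} with the same $h^\vee$.
\end{lemma}

\begin{proof}
We use the lists of roots in \cite{K1}, with the $\epsilon_i$ referring to $\fg^\#$. In the classical cases the roots in $T$ are $\pm\epsilon_i\pm\delta_j$, with $n$ distinct indices $i$. So $L^!$ and the roots of $\fg^!$ are obtained by discarding these $\epsilon_i$ and all $\delta_j$. For $s\ell(a|b)$ and $\osp(a|b)$, the superdimension and $h^\vee$ depend only on $a-b$ once $|\epsilon_i|^2$ is fixed, and $a-b$ does not change.

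For $F(4)$, we have $\beta_1=\frac12(\epsilon_1+\epsilon_2+\epsilon_3+\delta_1)$ up to the Weyl group and $L=D_3$, so $L^!=A_2$. For $G(3)$, the projection of $\beta_1$ to $\CC L$ is a short root of $G_2$, so $L^!$ is spanned by a long root. The superdimensions of $\fg$ are $24-16$ and $17-14$, and its dual Coxeter numbers $3$ and $2$ are those of $s\ell(3)$ and $s\ell(2)$.
\end{proof}

A highest weight $\wg$-module is \emph{integrable} if it is integrable over $\wg^\#$. Its level $k$ is then an integer. Fix $k\in\ZZ_{>0}$ and put $\kappa=k+h^\vee$. We record a highest weight of level $k$, taken modulo the imaginary root $\delta$, by its component in $\fh$.

Let $\Omega_k\subset T^\perp$ be the set of integrable highest weights of level $k$ orthogonal to $T$. Let $\Omega^!_k\subset\fh^!$ be the set of integrable highest weights of level $k$ for $\wg^!$. If $\La\in\Omega_k$, then $\La^!\in\Omega_k^!$, because the highest weight vector generates an integrable $\wg^!$-module.

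Let $\ve$ be the character of the affine Weyl group $W^\#\ltimes t_L$ which equals $1$ on the reflection $r_\al$ if $\al/2$ is a root, and $-1$ if it is not. Its restriction to $W^!\ltimes t_{L^!}$ is the analogous character for $\wg^!$. The next lemma shows that Section 3 applies.

\begin{lemma}\label{parity}
For $\La\in\Omega_k$, the weight $\la=\La+\rho$ satisfies \eqref{arith}. Also, $\ve(t_\gamma)=(-1)^{\kappa|\gamma|^2}$ for $\gamma\in L$.
\end{lemma}

\begin{proof}
All roots take integer values on $L$. Polarizing \eqref{killing} gives $h^\vee(L|L)\subset\ZZ$. Putting $z=\gamma$ in \eqref{killing} and using $x^2\equiv x\pmod 2$ gives $2(\rho|\gamma)\equiv h^\vee|\gamma|^2\pmod2$. Since $L$ is even and $(\La|L)\subset\ZZ$, we obtain \eqref{arith}.

The lattice $L$ is generated by the long roots $\al$ of $\fg^\#$, and $t_\al=r_{\delta-\al}r_\al$. So $\ve(t_\al)=-1$ exactly when $\al/2$ is a root. This happens only in the third row of Table 1, which is also the only row where $\kappa|\al|^2=2\kappa$ is odd.
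\end{proof}

The normalized superdenominator of $\wg$ is
\[ \hR=\ee(h^\vee t)\,\eta(\tau)^{\sdim\fg}\,\frac{\prod_{\al\in\Delta_{\bar0+}}\phi(\tau,(\al|z))}{\prod_{\al\in\Delta_{\bar1+}}\phi(\tau,(\al|z))}, \]
where
\[ \phi(\tau,x)=2i\sin(\pi x)\prod_{l\ge1}\frac{(1-\ee(x)q^l)(1-\ee(-x)q^l)}{(1-q^l)^2}. \]
The superdenominator $\hR^!$ of $\wg^!$ is defined in the same way. The function $\phi$ is a constant multiple of $\vartheta_{11}/\eta^3$, and has the classical transformation law
\[ \phi(A\tau,x/j_A)=j_A^{-1}\,\ee(cx^2/2j_A)\,\phi(\tau,x). \]
By \eqref{killing} the exponential factors cancel in $\hR|_A$, and
\[ \hR|_A=\big(\eta(A\tau)/\eta(\tau)\big)^{\sdim\fg}\,j_A^{(\dim\fh-\sdim\fg)/2}\,\hR. \]
By Lemma \ref{table}, the formula for $\hR^!$ differs only in that $\dim\fh$ drops by $2n$. Hence there is a function $\xi_A$ of $\tau$ alone, a constant multiple of $j_A^{r/2}$, such that
\begin{equation}\label{denoms}
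\hR^!|_A=\xi_A\,\hR^!,\qquad\hR|_A=j_A^{\,n}\,\xi_A\,\hR.
\end{equation}

We also need the following classical facts about the normalized supercharacters $\ch^!_\mu$ of $\wg^!$. If $\fg^!=0$ they are trivial, with the conventions $\Omega_k^!=\{0\}$, $\hR^!=\ee(h^\vee t)$ and $\ch^!_0=\ee(kt)$.

\begin{proposition}\label{classical}
For $\mu\in\Omega_k^!$ and $A\in SL_2(\ZZ)$ one has:
\begin{enumerate}
\item[(a)] $\hR^!\,\ch^!_\mu=\sum_{w\in W^!}\ve(w)\,\Theta^!_{w(\mu+\rho^!)}$;
\item[(b)] $\ch^!_\mu|_A=\sum_{\mu'\in\Omega_k^!}M(A)_{\mu,\mu'}\,\ch^!_{\mu'}$ for a constant matrix $M(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is the Weyl--Kac formula; see \cite[Theorem 10.4]{K3}, and \cite{K2} for $\osp(1|2r)$. For Lie algebras, (b) is the Kac--Peterson theorem \cite{KP}, \cite[Theorem 13.8]{K3}.

For $\osp(1|2r)$, write $\mu+\rho^!=\sum_i\la_i\epsilon_i$ and $z_l=(2\epsilon_l|z)$. Then $(\la_i)$ runs over all sequences in $\frac12+\ZZ$ with $\kappa>\la_1>\dots>\la_r>0$, and the right-hand side of (a) is
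\[ \ee(\kappa t)\det\big((\Theta_{\la_i,\kappa}+\Theta_{-\la_i,\kappa})(\tau,z_l)\big)_{i,l}. \]
Since $\Theta_{j+2\kappa,\kappa}=-\Theta_{j,\kappa}$, the functions $\Theta_{j,\kappa}+\Theta_{-j,\kappa}$ with $0<j<\kappa$ span the even part of the span of all $\Theta_{j,\kappa}$. By \eqref{jacobi} this even part is invariant in weight $\frac12$. The determinants span its $r$-th exterior power, which is therefore invariant in weight $\frac r2$. Dividing by $\hR^!$ and using \eqref{denoms} gives (b).
\end{proof}

\section{Modular invariance of the modified supercharacters}

The group $W^\#$ acts on functions on $X$ by $(wf)(\tau,z,t)=f(\tau,w^{-1}z,t)$. This action commutes with \eqref{action}. The supercharacter formula for $\La\in\Omega_k$ is
\[ \hR\,\ch_\La=\sum_{w\in W^\#}\ve(w)\,w\,\Theta_{\La+\rho,T}. \]
It is proved in \cite{GK} for suitable $T$. As in \cite{KW3}, only its right-hand side enters what follows.

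Let $G$ be a set of representatives of $W^\#/W^!$. Since $W^!$ preserves $L$ and fixes $T$, we have $w\Theta_{\la,T}=\Theta_{w\la,T}$ for $w\in W^!$. So the right-hand side equals $\sum_{g\in G}\sum_{w\in W^!}\ve(gw)\,g\,\Theta_{w(\La+\rho),T}$. Each $w(\La+\rho)$ satisfies \eqref{arith}, by Lemma \ref{parity}. Modifying each term gives the \emph{modified normalized supercharacter} of \cite[(5.5)]{KW3}:
\begin{equation}\label{defch}
\tch_\La=\hR^{-1}\sum_{g\in G}\ve(g)\,g\sum_{w\in W^!}\ve(w)\,\tTh_{w(\La+\rho),T}.
\end{equation}

For a function $f$ of degree $k$ on $X^!$, define
\[ Jf=\hR^{-1}\sum_{g\in G}\ve(g)\,g\,I(\hR^!f). \]

\begin{proposition}\label{intertwiner}
\begin{enumerate}
\item[(a)] $(Jf)|_A=J(f|_A)$ for all $A\in SL_2(\ZZ)$.
\item[(b)] If $\rho|_{\fh^!}=\rho^!$, then $\tch_\La=J(\ch^!_{\La^!})$ for all $\La\in\Omega_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $\hR^!f$ has degree $\kappa$. By Proposition \ref{Iequiv} and \eqref{denoms},
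\[ I(\hR^!f)|_A=j_A^{\,n}\,\xi_A\,I(\hR^!\cdot f|_A). \]
By \eqref{denoms}, $\hR$ acquires the same factor $j_A^{\,n}\xi_A$. This proves (a).

For $w\in W^!$, the projection of $w(\La+\rho)$ to $\fh^!$ is $w(\La^!+\rho^!)$. By \eqref{Itheta} and Proposition \ref{classical}(a), the inner sum in \eqref{defch} is therefore $I(\hR^!\ch^!_{\La^!})$. This proves (b).
\end{proof}

\begin{theorem}[{\cite[Theorem 5.3]{KW3}}]\label{main}
Let $\fg$ be a superalgebra from Table 1 and let $k\in\ZZ_{>0}$. Suppose that $\Delta_+$ is chosen so that:
\begin{enumerate}
\item[(i)] $\rho|_{\fh^!}=\rho^!$;
\item[(ii)] some set $T$ of $n$ simple roots and some basis of $L$ satisfy \eqref{dual};
\item[(iii)] every weight in $\Omega_k^!$ is the restriction of a weight in $\Omega_k$.
\end{enumerate}
Then, for any such basis and any $G$, the function $\tch_\La$ depends only on $\La\in\Omega_k$ modulo $\CC T$, and
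\[ \tch_\La|_A=\sum_{\La'\in\Omega_k\bmod\CC T}M(A)_{\La^!,\La'^!}\ \tch_{\La'},\qquad A\in SL_2(\ZZ). \]
Thus the modified normalized supercharacters span an $SL_2(\ZZ)$-invariant space, and transform by the matrices $M(A)$ of $\wg^!$.
\end{theorem}

\begin{proof}
By (iii), the map $\La\mapsto\La^!$ is a bijection from $\Omega_k\bmod\CC T$ onto $\Omega^!_k$. Apply $J$ to Proposition \ref{classical}(b) and use Proposition \ref{intertwiner}.
\end{proof}

\begin{remark}
In \cite{KW3}, $\Omega_k^!$ is regarded as a subset of $\Omega_k$ from the outset, and the third condition is worded in terms of regular $W^!$-orbits. It is used there to write each regular weight of level $\kappa$, modulo $W^!$, $\kappa L^!$ and $\CC T$, as $\La'+\rho$ with $\La'\in\Omega_k$. Since the weights $\mu+\rho^!$, $\mu\in\Omega^!_k$, represent the regular orbits, this is condition (iii) above. It is also the form in which the condition is checked in \cite[\S\S5.1, 5.2]{KW3}. A choice of $\Delta_+$ satisfying the hypotheses is given for each $\fg$ in \cite[\S\S5.1--5.6]{KW3}.
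\end{remark}

\begin{remark}\label{twodefs}
Formulas (5.1), (5.2) of \cite{KW3} use, in place of \eqref{defch}, the function
\begin{equation}\label{otherdef}
\hR^{-1}\sum_{w\in W^\#}\ve(w)\,w\,\tTh_{\La+\rho,T}.
\end{equation}
Suppose that $W^!$ fixes $\gamma_1,\dots,\gamma_n$. Then it commutes with $\iota$ and fixes all $u_p,v_p$, so $w\tTh_{\la,T}=\tTh_{w\la,T}$ for $w\in W^!$, and \eqref{otherdef} equals \eqref{defch}. This is the case for $s\ell(n+1|n)$, where $W^!=1$. It is also the case for $\osp(2n|2m)$ and $\osp(2n+1|2m)$ with the basis $\gamma_i=-2\epsilon_i$ of \cite{KW3}.

In general one can keep the shape \eqref{otherdef} by replacing $\tTh_{\la,T}$ with $|W^!|^{-1}\sum_{w\in W^!}w^{-1}\tTh_{w\la,T}$. The result is the average of \eqref{defch} over the sets $Gw$, $w\in W^!$, so Theorem \ref{main} holds for it too.
\end{remark}

\section{Two further cases}

The proof of Theorem \ref{main} does not use this section.

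\subsection{Case $\fg=s\ell(3|1)$ with the definition \eqref{otherdef}}

Take the data of \cite[\S5.1]{KW3}, for which the hypotheses of the theorem are verified there: $\beta_1=\epsilon_1-\delta_1$, $\gamma_i=\epsilon_3-\epsilon_i$ for $i=1,2$, and $\kappa=k+2$.

\begin{proposition}
For every $k\in\ZZ_{>0}$, the span of the functions \eqref{otherdef}, $\La\in\Omega_k$, is not $SL_2(\ZZ)$-invariant.
\end{proposition}

\begin{proof}
The group $W^\#=S_3$ permutes the coordinates $x_i=(\epsilon_i-\delta_1|z)$ on $\fh$. We have $u_1=-x_1$, $v_1=x_3$ and $\iota\gamma_2=\gamma_2+\beta_1$. For $j\in\ZZ/2\kappa\ZZ$ put
\[ F_j=\ee(\kappa t)\sum_{w\in S_3}\det(w)\,w\Big(\Theta_{j,\kappa}(\tau,x_1+x_3-x_2)\,\tPhi^{[\kappa]}(\tau,-x_1,x_3)\Big). \]
By \eqref{modtheta}, the function \eqref{otherdef} is $F_j/\hR$ with $j=(\La+\rho|\gamma_2)$, and $0<|j|<\kappa$. By \eqref{jacobi}, Proposition \ref{Iequiv} and \eqref{denoms}, its transform under $\tau\mapsto-1/\tau$ is a non-zero constant times $\sum_{l\bmod2\kappa}\ee(-jl/2\kappa)F_l/\hR$. This involves $F_0$, so it suffices to show that the $2\kappa$ functions $F_j$ are linearly independent.

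Use $\zeta=x_1+x_3$, $x_1+x_2$ and $x_2+x_3$ as coordinates. By \eqref{defphi}, the non-holomorphic dependence of $\tPhi^{[\kappa]}(\tau,-x_a,x_b)$ on $z$ is through $x_a+x_b$ alone. So $\partial/\partial\bar\zeta$ kills four of the six terms, and
\[ \frac{\partial F_j}{\partial\bar\zeta}=\ee(\kappa t)\,\Theta_{j,\kappa}(\tau,\zeta-x_2)\,H,\qquad
H=-\frac12\sum_{l=0}^{2\kappa-1}\frac{\partial R_{l,\kappa}(\tau,-\zeta/2)}{\partial\bar\zeta}\,(\Theta_{l,\kappa}-\Theta_{-l,\kappa})(\tau,x_3-x_1). \]
For real $x$ we have
\[ \frac{\partial R_{l,\kappa}}{\partial\bar x}(\tau,x)=2i\sqrt{\kappa/y}\sum_{\nu\in l+2\kappa\ZZ}e^{-\pi y\nu^2/\kappa}\,q^{-\nu^2/4\kappa}\,\ee(\nu x). \]
For $l=1$ and $l=2\kappa-1$ these Fourier series have disjoint supports. Hence the coefficient of $\Theta_{1,\kappa}$ in $H$ is non-zero, and $H\ne0$. Now $H$ depends only on $\tau,x_1,x_3$, while the $\Theta_{j,\kappa}(\tau,\zeta-x_2)$ are linearly independent functions of $x_2$. So the $F_j$ are linearly independent.
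\end{proof}

\subsection{Case $\fg=\osp(2m|2n)$, $m\ge n+2$}

This series lies outside Theorem \ref{main}. It is treated separately in \cite[\S6.1]{KW3}, using two sets $T$ and $T'=\sigma_0T$. Here $\sigma_0\in W^\#$ changes the signs of $\epsilon_1$ and $\epsilon_{n+1}$, and fixes $\rho$.

Section 4 and Proposition \ref{intertwiner} apply with $\fg^\#=so(2m)$ and $\fg^!=so(2r)$; for $r=2$, apply Proposition \ref{classical} to each simple factor. For weights $\La$ orthogonal to $T'$, one uses the basis $\sigma_0\gamma_i$ and the representatives $g\sigma_0$. The element $\sigma_0$ normalizes $W^!$, acts on $\fg^!$ as a diagram automorphism, and satisfies $\ve(\sigma_0)=1$ and $\sigma_0\tTh_{\la,T'}=\tTh_{\sigma_0\la,T}$. So the modified supercharacter of such a $\La$ is $J(\ch^!_{\sigma_0\La^!})$, with the same $J$.

Consequently the two families together transform by the matrices $M(A)$ as soon as the weights $\La^!$ from the first and $\sigma_0\La^!$ from the second exhaust $\Omega^!_k$. This is how they are parametrized in \cite[\S6.1]{KW3}.

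\end{document}
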